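# The Galois groupoid of Toda lattices with infinite Weyl group, and their irreducibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Toda lattice of a Cartan matrix is solved by exponentials in finite type and by abelian functions in affine type. We treat the remaining, indefinite, type. On every nonzero energy level, its Galois groupoid is as large as the symplectic structure allows. The general solution therefore cannot be obtained from linear equations, abelian functions and nonlinear equations of lower order, in any time variable. No first integral independent of the energy is algebraic, Liouvillian or holonomic. The proof applies to a wider class of exponential potentials, which includes the diatomic Toda chain and the Bianchi VIII and IX cosmologies with a scalar field.

## Introduction

Let $\Lambda$ be a lattice of rank $n\ge 2$, and let $\langle\ ,\ \rangle$ be a nondegenerate symmetric bilinear form on $\mathfrak a=\Lambda\otimes\mathbb C$. A generalized Toda lattice is the system with Hamiltonian
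$$H=\tfrac12\langle p,p\rangle+\sum_{m\in S}c_m x^m,\qquad x^m=e^{\langle m,q\rangle},\quad q,p\in\mathfrak a,$$
where $S\subset\Lambda\setminus\{0\}$ is finite and $c_m\in\mathbb C^*$. It defines an algebraic vector field $v$ on $T\times\mathfrak a$, where $T=\operatorname{Spec}\mathbb C[\Lambda]$:
$$v(x^m)=\langle m,p\rangle x^m,\qquad v(p)=-\sum_{m\in S}c_mx^m\,m .$$

An indecomposable symmetrizable generalized Cartan matrix gives such a system. One takes for $\Lambda$ the root lattice modulo the radical of the invariant form, and for $S$ the simple roots. The lattices of finite and affine type have been solved explicitly. We ask whether those of indefinite type, such as $E_{10}$, can be solved as well. The answer depends only on the following property.

**Definition.** We say that $H$ has *infinite Weyl group* if:

1. $S$ generates a strictly convex cone $C\subset\Lambda\otimes\mathbb R$ of dimension $n$.
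2. Each extremal ray of $C$ contains exactly one element $\alpha$ of $S$, and $\langle\alpha,\alpha\rangle\ne0$. We call these elements the *roots*.
3. The roots cannot be split into two nonempty orthogonal subsets, and the reflections $r_\alpha$ in the roots generate an infinite group $W$.

### 0.1. Statement of the results

Assume that $H$ has infinite Weyl group, and fix $E\neq0$. On the level $X_E=\{H=E\}$, the field $v$ defines a transversally symplectic foliation of codimension $2n-2$.

**Theorem 2.1.** *The field $v$ has no nonconstant rational first integral on $X_E$. The transverse Lie algebra of its Galois groupoid consists of all formal Hamiltonian vector fields in $2n-2$ variables.*

We call a solution *dense* if it is Zariski dense in $X_E$. A very general solution is dense, and Proposition 3.5 gives an explicit criterion.

**Theorem 3.2.** *Parametrize a dense solution by an arbitrary local analytic variable $\zeta$. Let $\mathbb C=k_0\subset\dots\subset k_N$ be finitely generated differential fields of meromorphic germs in $\zeta$. Suppose that each extension $k_i/k_{i-1}$ is strongly normal or has transcendence degree at most $2n-3$. Then $k_N$ does not contain two algebraically independent rational functions of $(x,p)$.*

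The bound is optimal, because eliminating time leaves a system of order $2n-2$.

**Corollary 3.4.** *Let $h$ be a local holomorphic first integral of $v$ on $X_E$. If $h$ and its partial derivatives generate a field of finite transcendence degree, then $h$ is constant.*

In §3.4 we check that these results apply to three families:

- the Toda lattice of every indecomposable symmetrizable Cartan matrix of indefinite type;
- the open Toda chain of at least four particles with alternating unequal masses;
- the Bianchi VIII and IX models with a nonconstant massless scalar field, with or without perfect fluids and a cosmological constant.

The level $E=0$ is not treated. Theorem 2.1 is false there in general: when $S$ is linearly independent, this level has a scaling symmetry.

### 0.2. Toda lattices and differential Galois theory

Bogoyavlensky [Bg] introduced the generalized lattices together with their reflection groups, partly with cosmological models in mind. The finite type was solved by Kostant [Ko] and by Olshanetsky and Perelomov [OP]. For the affine type, see Adler and van Moerbeke [AM].

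The negative results known to us concern first integrals of restricted kinds, or the Painlevé test. Kozlov and Treshchev [KT] found necessary conditions for a complete set of integrals polynomial in the momenta, when the form is positive definite. Yoshida, Ramani, Grammaticos and Hietarinta [YRGH] proved non-integrability for some lattices of low dimension. Gebert, Inami and Mizoguchi [GIM] showed that hyperbolic Toda theories fail the Painlevé test. Chaos in the chain with unequal masses was observed numerically by Casati and Ford [CF]. For the non-integrability of Bianchi models, see [LMC], [MR], [LV] and [FLP].

Such statements leave open the possibility of solving a system by special functions. Painlevé equations, for example, have no rational first integral. To our knowledge, the Galois groupoid of the systems above had not been computed, and their irreducibility had not been proved.

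Nonlinear differential Galois theory is due to Malgrange [Ma] and Umemura [U1], and we use Umemura's Taylor morphism. Casale [C1], completing a plan of Drach, computed the groupoid of the first Painlevé equation. We use two of his techniques: Cartan's classification reduces maximality to three non-existence statements, and these are tested on a degenerate system. The passage from a large groupoid to the irreducibility of solutions is developed in [C2]. Cantat and Loray [CL] obtained maximality for Painlevé VI from a discrete group without invariant geometric structure.

Here the discrete group is $W$. It acts on the locus where the potential vanishes, through the bounces familiar from cosmological billiards [Bg], [DHN]. An invariant algebraic structure induces a $W$-invariant structure on this locus, and the latter must be homogeneous under the whole orthogonal group. We show that no such structure extends across a reflecting hyperplane.

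### 0.3. Plan of the article

Section 1 defines the Lie algebra of the Galois groupoid and states a criterion for maximality. Section 2 verifies this criterion for $H$. Section 3 proves irreducibility and treats the examples. Two arguments about Lie algebras are given in the appendices.

## 1. The Galois groupoid of a foliation by curves

### 1.1. The transverse Lie algebra

Let $Y$ be an irreducible complex variety of dimension $d+1$, with function field $F$. Let $v$ be a rational vector field without nonconstant rational first integral. The solutions through the points outside a countable union of proper subvarieties are then Zariski dense [Bo].

Fix a dense solution and a transcendence basis $z,u_1,\dots,u_d$ of $F$. Near a general point, parametrize the solution by $z$. This embeds $F$ in the field $\mathcal M$ of meromorphic germs in $z$, and $D=v/v(z)$ becomes $d/dz$.

Let $a(z,\varepsilon)$, $\varepsilon\in(\mathbb C^d,0)$, be the nearby solutions, indexed by their initial values. The Taylor morphism is
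$$\iota:F\to\mathcal M[[\varepsilon]],\qquad \iota f=f(a(z,\varepsilon)).$$
It commutes with $D$. Let $\mathcal P_k$ be the field generated by the coefficients of order at most $k$ of all the $\iota f$. Put $\mathcal P=\bigcup\mathcal P_k$, and note that $\mathcal P_0=F$.

A derivation $\delta$ of $\mathcal P$ over $\mathbb C(z)$ acts on $\mathcal P[[\varepsilon]]$ coefficientwise. The matrix $\partial(\iota u)/\partial\varepsilon$ is invertible. Hence there is a unique field $\theta_\delta=\sum\theta_j\,\partial/\partial\varepsilon_j$, with $\theta_j\in\mathcal P[[\varepsilon]]$, such that
$$\delta\circ\iota=\theta_\delta\circ\iota .$$
The derivation $\delta$ kills $\mathcal P_k$ if and only if the $k$-jet of $\theta_\delta$ is zero.

**Definition 1.1.** Let $\mathfrak g$ be the set of the $\theta_\delta$ whose coefficients lie in $\mathbb C[[\varepsilon]]$. We write $\delta_\theta$ for the derivation corresponding to $\theta\in\mathfrak g$, and $\mathfrak g_0$ for the set of elements of $\mathfrak g$ vanishing at the origin.

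This is the transverse Lie algebra of the Galois groupoid; see [U2] for the comparison with Malgrange's definition. Only Definition 1.1 is used below.

**Lemma 1.2.** *The set $\mathfrak g$ is a closed transitive Lie algebra of formal vector fields. An element of $\mathcal P$ killed by all $\delta_\theta$ with $\theta\in\mathfrak g_0$ is algebraic over $F$.*

*Proof.* We have $[\delta_\theta,\delta_{\theta'}]\circ\iota=[\theta',\theta]\circ\iota$, so $\mathfrak g$ is a Lie algebra.

Let $J_k$ be the $\mathcal P$-vector space of $k$-jets of all the $\theta_\delta$. Since $\theta_{[D,\delta]}=D\theta_\delta$, it is stable under $D$. Its reduced echelon basis therefore has constant entries, and $J_k=\mathcal P\otimes J_k^{\mathbb C}$ for a complex vector space $J_k^{\mathbb C}$.

The maps $J_{k+1}^{\mathbb C}\to J_k^{\mathbb C}$ are onto, and a compatible sequence of jets defines a derivation of $\mathcal P$. Thus $\mathfrak g=\varprojlim J_k^{\mathbb C}$, which is closed. Every derivation of $F$ over $\mathbb C(z)$ extends to $\mathcal P$, so $\mathfrak g$ is transitive.

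Finally, on each $\mathcal P_k$, a derivation over $F$ is a $\mathcal P$-linear combination of the $\delta_\theta$ with $\theta\in\mathfrak g_0$. An element killed by all derivations over $F$ is algebraic over $F$. ∎

### 1.2. A criterion for maximality

The normal bundle $\mathcal N=TY/\langle v\rangle$ carries the operator $\nabla=[v,\cdot\,]$. An *invariant connection* is a rational connection $\nabla'$ on $\mathcal N$ such that
$$\nabla'_v=\nabla,\qquad [\nabla,\nabla'_\xi]=\nabla'_{[v,\xi]}\quad\text{for every vector field }\xi .$$
Equivalently, it is a rational family of affine connections on the slices $z=\text{const}$, preserved by the flow of $D$.

Suppose that $v$ spans the kernel of a closed rational 2-form $\Omega$. The pull-back $\Omega_0=a(z,\cdot)^*\Omega$ is a symplectic form independent of $z$. For $\theta\in\mathfrak g$ we have $L_\theta\Omega_0=\delta_\theta\Omega_0=0$. So $\mathfrak g$ lies in the algebra $\mathfrak{ham}$ of formal Hamiltonian fields.

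**Theorem 1.3.** *If $\mathfrak g\ne\mathfrak{ham}$, one of the following holds:*

- *over a finite extension of $F$, the generic fibre of $\mathcal N$ has a $\nabla$-stable subspace of dimension strictly between $0$ and $d$;*
- *there is an invariant connection.*

For $d=2$ this is the alternative used in [C1]. The proof is in Appendix A.

## 2. The Galois groupoid of $H$

From now on $H$ has infinite Weyl group, $E\ne0$, and $d=2n-2$.

**Theorem 2.1.** *The field $v$ has no nonconstant rational first integral on $X_E$, and $\mathfrak g=\mathfrak{ham}$.*

We rule out in turn first integrals, invariant subspaces and invariant connections.

### 2.1. Preliminary study of the boundary

Let $U=\operatorname{Spec}\mathbb C[C\cap\Lambda]$, a normal toric variety containing $T$, and set
$$X=\{(x,p)\in U\times\mathfrak a:\ H=E,\ p\ne0\}.$$
The *boundary* of $X$ is the locus $x\notin T$.

Every nonzero isotropic linear form $p_1$ on $\mathfrak a$ is part of a coordinate system in which $\frac12\langle p,p\rangle=p_1p_2+p_3^2+\dots+p_n^2$. Solving $H=E$ for $p_2$ identifies $\{p_1\neq0\}\subset X$ with $U\times\mathbb C^*\times\mathbb C^{n-2}$. We call these open sets *charts*, and write $s=(p_1,p_3,\dots,p_n)$. The charts cover $X$. The part of a chart over $T$ has a factorial coordinate ring, whose elements we call *Laurent polynomials*.

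The locus where $x^m=0$ for all nonzero $m\in C\cap\Lambda$ is
$$K=\{p\in\mathfrak a:\langle p,p\rangle=2E\}.$$
It consists of zeros of $v$ and lies in every component of the boundary. It is irreducible, spans $\mathfrak a$, and is homogeneous under the orthogonal group $O(\mathfrak a)$.

**Lemma 2.2.** *The group $W$ is Zariski dense in $O(\mathfrak a)$. In particular, a proper closed $W$-invariant subset of $K$ is empty.*

The proof is in Appendix B.

For a root $\alpha$, let $Q_\alpha\subset X$ be the locus where $x^m=0$ for all $m$ off the ray of $\alpha$. It is smooth and invariant. Let $t$ be the monomial of the primitive vector of this ray, so that $x^\alpha=t^\nu$ with $\nu\geq1$. On $Q_\alpha$ the potential is $c_\alpha t^\nu$. The *wall* $K_\alpha=K\cap\alpha^\perp$ is nonempty and has codimension two in $Q_\alpha$.

For $P\in K\setminus K_\alpha$, let $\Gamma_\alpha(P)\subset Q_\alpha$ be the curve
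$$p=P+\lambda\alpha,\qquad \lambda\langle\alpha,P\rangle+\tfrac12\lambda^2\langle\alpha,\alpha\rangle+c_\alpha t^\nu=0. \tag{1}$$
It is smooth, irreducible and invariant. It meets $K$ exactly at $P$ and $r_\alpha P$, which are the only zeros of $v$ on it. These curves fill a dense open subset of $Q_\alpha$.

**The normal bundle.** Write a tangent vector as a variation $(b,w)$ of $(q,p)$. The equation
$$\langle p,w\rangle+\sum c_m\langle m,b\rangle x^m=0$$
defines a subbundle $\mathcal T\subset X\times\mathfrak a^2$ that extends the tangent bundle over $T$. Its sections are vector fields on $X$ tangent to $K$ and to each $Q_\alpha$.

The section $v=(p,-\sum c_mx^mm)$ of $\mathcal T$ vanishes nowhere. Hence $\mathcal N=\mathcal T/\langle v\rangle$ is a vector bundle on $X$, trivial on each chart. The operator $\nabla$ is induced by
$$\nabla(b,w)=\Big(v(b)-w,\ v(w)+\sum c_m\langle m,b\rangle x^m\,m\Big).$$

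On $K$ there is an exact sequence
$$0\to\mathcal K=\mathfrak a/\mathbb Cp\to\mathcal N\to p^\perp\to0, \tag{2}$$
and $\nabla$ restricts to the nilpotent endomorphism $(b,w)\mapsto(-w,0)$. Since $E\neq0$, the projection $p^\perp\to\mathcal K$ is an isomorphism. We use it to identify these two spaces.

On $Q_\alpha\setminus K_\alpha$, the maps $b\mapsto(b,0)$ and $(b,w)\mapsto w$ give an exact sequence
$$0\to\alpha^\perp\to\mathcal N\to\mathfrak a/\mathbb C\alpha\to0. \tag{3}$$
Denote the image of $\alpha^\perp$ by $\mathcal K_\alpha$. The formula for $\nabla$ shows that it preserves (3) and kills the constant sections of both ends. On $K\setminus K_\alpha$, the sequences (2) and (3) agree. As $r_\alpha$ acts trivially on $\alpha^\perp$ and on $\mathfrak a/\mathbb C\alpha$, we obtain the following rule.

**(R)** *On both ends of (3), transport along $\Gamma_\alpha(P)$ from $P$ to $r_\alpha P$ is the natural action of $r_\alpha$.*

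In the next two lemmas, $\mathcal E$ is a vector bundle with a derivation $\nabla$ over $v$ that is nilpotent at the points of $K$. The trivial bundle and all tensor bundles of $\mathcal N$ are examples.

**Lemma 2.3.** *Let $\mathcal E$ be trivial on a chart. Let $\varphi\ne0$ be a section with Laurent polynomial entries such that $\nabla\varphi=\ell\varphi$, with $\ell$ a Laurent polynomial. Then $\varphi=x^m\varphi_0$ for some $m\in\Lambda$, where $\varphi_0$ is regular on the chart and not identically zero on $K$. Moreover, $\ell$ is regular and $\ell|_K=\langle m,p\rangle$.*

*Proof.* The operator $\nabla$ does not lower the order along any boundary divisor, so $\ell$ is regular.

Write $\varphi=\sum\psi_m(s)x^m$. Order $\Lambda$ by setting $m\le m'$ when $m'-m\in C$. If $m$ is minimal in the support of $\varphi$, the coefficient of $x^m$ in the equation is
$$\big(\langle m,p\rangle+\nabla|_K-\ell|_K\big)\psi_m=0 .$$
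Since $\nabla|_K$ is nilpotent, $\ell|_K=\langle m,p\rangle$. Since $K$ spans $\mathfrak a$, this determines $m$. The finite support of $\varphi$ thus has a single minimal element $m$, and lies in $m+C$. ∎

The lemma applies to the equation of an invariant hypersurface not contained in the boundary. It also applies to a generator, with coprime entries, of a $\nabla$-stable line in the generic fibre of $\mathcal E$. After division by $x^m$, we call the equation or generator *normalized*. It then satisfies $\ell|_K=0$ and vanishes identically on no boundary divisor. By normality of $X$, normalized generators in two charts differ by a unit.

**Lemma 2.4.** *Let $\varphi$ be a section of $\mathcal E$ along $\Gamma_\alpha(P)$, given locally up to units. Suppose that $\nabla\varphi=\ell\varphi$, where $\ell$ is regular and vanishes on $K$. Then $\varphi$ vanishes either identically or nowhere.*

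*Proof.* Where $v\ne0$, the equation is a regular linear differential equation, so $\varphi$ has no isolated zero there. At $P$ and at $r_\alpha P$, the function $t$ is a coordinate on the curve, and $v=(\kappa t+O(t^2))\,\partial_t$ with $\kappa\ne0$. A leading term $\psi t^j$ of $\varphi$ satisfies $(j\kappa+\nabla|_K)\psi=0$, which forces $j=0$. The curve is connected, so the lemma follows. ∎

### 2.2. The Galois groupoid is transitive

**Proposition 2.5.** *An irreducible invariant hypersurface $Z\subset X$ not contained in the boundary meets neither $K$ nor any curve $\Gamma_\alpha(P)$. The field $v$ has no nonconstant rational first integral.*

*Proof.* By Lemma 2.3, $Z\cap K$ is a proper subset of $K$. By Lemma 2.4, if it contains a point $P\notin K_\alpha$, it contains $r_\alpha P$. The points of $K_\alpha$ are fixed by $r_\alpha$. So $Z\cap K$ is $W$-invariant, and therefore empty. By Lemma 2.4 again, $Z$ misses the curves.

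Suppose that $f_1/f_0$ is a nonconstant first integral. The vector $(f_0,f_1)$ spans a stable line in the trivial bundle of rank two, and we take it normalized. Choose a nonzero linear combination $f$ of $f_0$ and $f_1$ that vanishes at some point of $K$.

We have $v(f)=\ell f$ with $\ell|_K=0$. By Lemma 2.3, $f$ is not identically zero on $K$. Its zero set is thus an invariant hypersurface that meets $K$ and has no boundary component. This contradicts the first assertion. ∎

### 2.3. The Galois groupoid is transversally primitive

Let $\mathcal E=\operatorname{Sym}^k\bigwedge^r\mathcal N$. On $K$, let $\mathcal E_j$ be spanned by the products with at most $j$ factors outside $\mathcal K$. On $Q_\alpha\setminus K_\alpha$, define $\mathcal E_j$ in the same way from $\mathcal K_\alpha$. The group $O(\mathfrak a)$ acts on the graded bundle $\operatorname{gr}\mathcal E|_K$.

Let $\varphi$ be a normalized generator of a stable line in $\mathcal E$. Let $j$ be least such that $\varphi|_K$ is a section of $\mathcal E_j$. We call the image $\sigma$ of $\varphi|_K$ in $\mathcal E_j/\mathcal E_{j-1}$ the *symbol* of $\varphi$.

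**Lemma 2.6.** *The symbol vanishes nowhere on $K$ and spans an $O(\mathfrak a)$-invariant line bundle. Along each $\Gamma_\alpha(P)$, the section $\varphi$ lies in $\mathcal E_j$. Its image in $\mathcal E_j/\mathcal E_{j-1}$ vanishes nowhere on this curve and spans a constant line in the trivialization given by (3).*

*Proof.* The image of $\varphi$ in $\mathcal E/\mathcal E_j$ vanishes at $P$. By Lemma 2.4, it vanishes on all of $\Gamma_\alpha(P)$.

In the trivialization of $\mathcal E_j/\mathcal E_{j-1}$ given by (3), the image $\bar\varphi$ satisfies $v(\bar\varphi)=\ell\bar\varphi$. Along the curve it is therefore a scalar function times a constant vector. By Lemma 2.4, it vanishes identically or nowhere.

It follows that the zero set of $\sigma$ is $W$-invariant, hence empty. By (R), the line spanned by $\sigma$ is $W$-invariant. By Lemma 2.2, it is $O(\mathfrak a)$-invariant. ∎

**Proposition 2.7.** *Over a finite extension of $\mathbb C(X)$, the generic fibre of $\mathcal N$ has no $\nabla$-stable subspace of dimension $r$ with $0<r<2n-2$.*

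*Proof.* Suppose that there is one. Replacing it by its symplectic orthogonal if necessary, we may assume $r\le n-1$.

The product of the Plücker vectors of its $k$ conjugates spans a stable line in $\operatorname{Sym}^k\bigwedge^r\mathcal N$, defined over $\mathbb C(X)$. Let $\varphi$ be a normalized generator. Being a product of decomposable vectors is a closed condition. So at each point $y$ with $\varphi(y)\ne0$, the factors of $\varphi(y)$ define a finite set $\Sigma(y)$ of $r$-planes in $\mathcal N_y$.

By Lemma 2.6, $\Sigma$ is defined at all points of $K$ and of the curves (1). If $y\to y_0$ and $\varphi(y_0)\ne0$, every limit of planes of $\Sigma(y)$ belongs to $\Sigma(y_0)$.

*The planes on $K$.* Let $P\in K$ and $\Pi\in\Sigma(P)$. Put $\Pi_1=\Pi\cap\mathcal K$, and let $\Pi_2$ be the image of $\Pi$ in $P^\perp$.

The endomorphism $\nabla|_K$ kills $\varphi(P)$. The connected group it generates therefore preserves each plane of $\Sigma(P)$. Hence $\Pi_2\subset\Pi_1$, and in particular $\Pi_1\neq0$.

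Since $\sigma(P)\ne0$, it is the product of the Plücker vectors of the graded planes $\Pi_1\oplus\Pi_2$. By Lemma 2.6, the connected group $SO(P^\perp)$ preserves each of these. This group acts irreducibly on $P^\perp$ unless $n=3$, when its only proper nonzero invariant subspaces are the two isotropic lines. As $r\le n-1$, every $\Pi\in\Sigma(P)$, at every point $P\in K$, is of one of two types:

- (a) $\Pi=\mathcal K$;
- (b) $n=3$ and $\Pi_1$ is an isotropic line.

In both cases $\Pi_2$ is totally isotropic, possibly zero. By homogeneity of the symbol, type (a) occurs at every point of $K$ or at none.

*Approach to a wall.* Fix a root $\alpha$ and a point $P_0\in K_\alpha$. Let $P\in K\setminus K_\alpha$ tend to $P_0$. Choose a point $y\in\Gamma_\alpha(P)$ at which $\langle\alpha,p\rangle=0$. By (1),
$$p=P-\frac{\langle\alpha,P\rangle}{\langle\alpha,\alpha\rangle}\alpha,\qquad c_\alpha x^\alpha=\frac{\langle\alpha,P\rangle^2}{2\langle\alpha,\alpha\rangle}\qquad\text{at }y .$$
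Thus $y\to P_0$. By Lemma 2.6, the graded planes are constant along the curve. So if $b\in\alpha^\perp$ and $(b,0)$ lies in a plane of $\Sigma(P)$, then $(b,0)$ also lies in a plane of $\Sigma(y)$.

*Type (a) does not occur.* If it did, we could take for $b$ the value of $p$ at $y$. At $y$ we have $(p,0)\equiv(0,c_\alpha x^\alpha\alpha)$ modulo $v$, and $x^\alpha\ne0$. So a plane of $\Sigma(y)$ contains $(0,\alpha)$. In the limit, so does a plane $\Pi\in\Sigma(P_0)$. Then $\alpha\in\Pi_2$, although $\alpha$ is not isotropic.

*Type (b) does not occur.* All planes are now of type (b). Let $u\in P^\perp$ span $\Pi_1$ for some $\Pi\in\Sigma(P)$. After scaling and passing to a subsequence, $u$ tends to a nonzero isotropic vector $u_0\in P_0^\perp$. In the nondegenerate plane $P_0^\perp$, the vector $u_0$ is orthogonal only to its multiples. Hence $\langle\alpha,u_0\rangle\ne0$.

Take $\mu=\langle\alpha,u\rangle/\langle\alpha,P\rangle$ and $b=u-\mu P\in\alpha^\perp$. At $y$,
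$$(b,0)+\mu v=\Big(u-\frac{\langle\alpha,u\rangle}{\langle\alpha,\alpha\rangle}\alpha,\ -\frac{\langle\alpha,u\rangle\langle\alpha,P\rangle}{2\langle\alpha,\alpha\rangle}\alpha\Big).$$
This tends to a vector $(u_1,0)$ with $u_1\in P_0^\perp$ and
$$\langle u_1,u_1\rangle=-\frac{\langle\alpha,u_0\rangle^2}{\langle\alpha,\alpha\rangle}\ne0 .$$
So for some $\Pi\in\Sigma(P_0)$, the space $\Pi_1$ is not isotropic. This is a contradiction. ∎

### 2.4. The Galois groupoid is not transversally affine

**Proposition 2.8.** *There is no invariant connection on $\mathcal N$.*

*Proof.* Suppose that $\nabla'$ is one.

*Regularity.* On a chart, $v$ is part of a frame of $\mathcal T$. So $\nabla$ extends to a regular connection $\nabla^0$ in the directions of $\mathcal T$. Write $\nabla'=\nabla^0+B$, where $B$ is a rational section of $\mathcal E=\mathcal N^*\otimes\operatorname{End}\mathcal N$. Invariance takes the form $\nabla B=\rho$, with $\rho$ regular.

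Give $\mathcal O\oplus\mathcal E$ the derivation $(f,e)\mapsto(v(f),\nabla e-f\rho)$, which is nilpotent on $K$. The section $(1,B)$ spans a stable line. Let $(f,fB)$ be its normalized generator.

We have $v(f)=\ell f$ with $\ell|_K=0$. By Lemma 2.3, $f$ is not identically zero on $K$, so its zero set has no boundary component. By Proposition 2.5, $f$ has no zero on $K$ or on the curves (1). Hence $\nabla'$ is regular near all these points.

*The subbundle $\mathcal K_\alpha$ is parallel.* Sections of $\mathcal T$ are tangent to $K$ and to $Q_\alpha$. The second fundamental forms
$$\beta:\mathcal N\to\operatorname{Hom}(\mathcal K,\mathcal N/\mathcal K),\qquad \beta_\alpha:\mathcal N\to\operatorname{Hom}(\mathcal K_\alpha,\mathcal N/\mathcal K_\alpha)$$
are therefore defined, the first on $K$ and the second on the part of $Q_\alpha\setminus K_\alpha$ where $\nabla'$ is regular. They factor through $\mathcal N$ because $\nabla$ preserves the subbundles. They agree on $K\setminus K_\alpha$, and invariance of $\nabla'$ gives $\nabla\beta_\alpha=0$.

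The restriction of $\beta_\alpha$ to $\mathcal K_\alpha$ is thus constant along each curve (1), in the trivialization (3). By (R), $\beta|_{\mathcal K}$ is a $W$-invariant tensor of order three on $K$. By Lemma 2.2, it is $O(\mathfrak a)$-invariant.

The isometry that fixes $P$ and equals $-1$ on $P^\perp$ acts by $-1$ on tensors of order three at $P$. So $\beta|_{\mathcal K}=0$, and then $\beta_\alpha|_{\mathcal K_\alpha}=0$. The two forms now factor through $\mathcal N/\mathcal K$ and $\mathcal N/\mathcal K_\alpha$. The same argument applies to the induced tensors and gives $\beta_\alpha=0$.

*Contradiction.* Let $b_1,\dots,b_{n-1}$ be a basis of $\alpha^\perp$. The section
$$\omega=(b_1,0)\wedge\dots\wedge(b_{n-1},0)$$
of $\bigwedge^{n-1}\mathcal N$ on $Q_\alpha$ vanishes exactly on $K_\alpha$. Near a point of $K_\alpha$, choose a coordinate field $\xi=\partial/\partial s_i$ that is transverse to $K_\alpha$ inside $K$.

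Since $\mathcal K_\alpha$ is parallel, $\nabla'_\xi\omega=g\,\omega$ with $g$ regular off $K_\alpha$. The wall has codimension two in the smooth variety $Q_\alpha$, so $g$ is regular. The flow of $\xi$ then preserves the zero set of $\omega$, contrary to the choice of $\xi$. ∎

Theorem 2.1 follows from Theorem 1.3 and Propositions 2.5, 2.7 and 2.8.

## 3. Irreducibility

### 3.1. Reducible functions

Put $F=\mathbb C(X_E)$.

**Definition 3.1.** A field $k$ of meromorphic germs in a variable $\zeta$ has *level $r$* if there is a chain $\mathbb C=k_0\subset\dots\subset k_N=k$ of finitely generated fields, stable under $d/d\zeta$, in which each step is strongly normal or has transcendence degree at most $r$.

Strongly normal extensions [Kl] account for quadratures, linear equations of any order, and abelian functions. The other steps adjoin algebraic elements and solutions of arbitrary algebraic differential equations of order at most $r$. For $r\ge2$ these include all Painlevé transcendents.

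We use one property of a strongly normal extension $k'/k$: the derivations of $k'$ over $k$ are spanned by those that commute with $d/d\zeta$. The latter form the Lie algebra of the Galois group.

**Theorem 3.2.** *Embed $F$ in the meromorphic germs in $\zeta$ by means of a dense solution, with any local analytic parametrization. No field of level $2n-3$ contains two algebraically independent elements of $F$.*

### 3.2. Invariant submanifolds and proof of Theorem 3.2

We use the notation of §1.1. Let $M\subset(\mathbb C^d,0)$ be a smooth germ of dimension $e$, and put $M_z=a(z,M)$. After renumbering, $M_z$ is, for general $z$, a graph over the coordinates $u_1,\dots,u_e$. The Taylor coefficients $\gamma_{jI}(z)$ of this graph at $a(z,0)$ lie in $\mathcal P$.

**Lemma 3.3.** *If $0<e<d$, the $\gamma_{jI}$ generate a field of infinite transcendence degree over $\mathbb C$.*

*Proof.* Otherwise they are all algebraic over some $\mathcal P_k$. Let $\theta$ be a Hamiltonian field with zero $k$-jet. By Theorem 2.1, $\theta\in\mathfrak g$. The derivation $\delta_\theta$ kills $\mathcal P_k$, hence all the $\gamma_{jI}$.

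The ideal of $M$ in $\mathcal P[[\varepsilon]]$ is generated by
$$\Phi_j=(\iota u_j-u_j)-\sum_I\gamma_{jI}\prod_{i\le e}(\iota u_i-u_i)^{I_i},\qquad j>e .$$
It also has generators in $\mathbb C[[\varepsilon]]$, so it is stable under $\delta_\theta$. Since $\theta\Phi_j=\delta_\theta\Phi_j$, the field $\theta$ is tangent to $M$.

As $e>0$, there is a function $h$ that vanishes to order $k+2$ at the origin and is not zero on $M$. For every function $g$, the Hamiltonian fields $X_h$ and $X_{gh}$ are tangent to $M$. So is $X_{gh}-gX_h=hX_g$, and hence so is $X_g$. This forces $e=d$. ∎

*Proof of Theorem 3.2.* Let $k_0\subset\dots\subset k_N$ be a chain of level $2n-3=d-1$. Suppose that $z,f\in F\cap k_N$ are algebraically independent. We use $z$ as the independent variable of §1.1, moving to a general point of the solution when necessary.

*Reduction to the case $F\subset k_N$.* The derivation $D=(dz/d\zeta)^{-1}\,d/d\zeta$ preserves both $F$ and $k_N$. Thus $F'=\mathbb C(z,f,Df,\dots)$ lies in $F\cap k_N$. Let $e+1\geq2$ be its transcendence degree.

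The general fibres of the rational map defined by $F'$ have dimension $d-e$. They lie in the slices $z=\text{const}$, they are permuted by the flow of $D$, and their Taylor coefficients belong to $F$. Lemma 3.3 gives $e=d$. So $F$ is algebraic over $F'$, and after one more algebraic step we have $F\subset k_N$.

*Construction of a foliation.* Choose smooth models $Y_i$ of the $k_i$ such that the maps $Y_i\to Y_{i-1}$ and $\pi:Y_N\to X_E$ are submersions. The derivation $d/d\zeta$ is a vector field $w$ on $Y_N$ with a Zariski dense solution $y(\zeta)$. The map $\pi$ sends $w$ to a multiple of $v$.

Let $\mathcal V_i$ be the tangent bundle to the fibres of $Y_N\to Y_i$. Let $\rho:TY_N\to\pi^*\mathcal N$ be the surjection induced by $d\pi$. Take the least $i$ with $\rho(\mathcal V_i)=0$. Since $\mathcal V_0=TY_N$, we have $i\ge1$.

If $\rho(\mathcal V_{i-1})$ has rank less than $d$, put $\mathcal V=\mathcal V_{i-1}$.

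Otherwise $k_i/k_{i-1}$ has transcendence degree at least $d$, so it is strongly normal. There is then a vector field $\xi$ on $Y_i$, vertical over $Y_{i-1}$ and commuting with $d/d\zeta$, such that $\rho(\xi)\ne0$. Let $\mathcal V$ be the preimage in $TY_N$ of the line field spanned by $\xi$. Then $\rho(\mathcal V)$ has rank one.

In both cases, $\mathcal V$ is an algebraic foliation preserved by the flow of $w$, and $0<\operatorname{rank}\rho(\mathcal V)<d$.

*Conclusion.* Take the leaf of $\mathcal V$ through a general point $y$. Apply $\pi$ to it, and project along the solutions of $v$ onto the slice through $\pi(y)$. By the constant rank theorem, the image is a smooth germ $M_y$ of dimension $\operatorname{rank}\rho(\mathcal V)$.

The formal leaf and the formal projection are computed by differentiating rational functions. The Taylor coefficients of $M_y$ are therefore rational functions of $y$. Since the flow of $w$ preserves $\mathcal V$, the germs $M_{y(\zeta)}$ have the form $a(z,M)$ for one fixed $M$. Their coefficients lie in the finitely generated field $k_N$, contrary to Lemma 3.3. ∎

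**Corollary 3.4.** *Let $h$ be a local holomorphic first integral of $v$ on $X_E$. If $h$ and its partial derivatives generate a field of finite transcendence degree, then $h$ is constant.*

*Proof.* If not, choose a dense solution through a general point where $dh\ne0$. The level set of $h$ defines a germ $M$ of dimension $d-1>0$. The Taylor coefficients of $M_z$ are rational expressions in the partial derivatives of $h$, evaluated along the solution. Evaluation does not increase the transcendence degree, so Lemma 3.3 is contradicted. ∎

Algebraic, Liouvillian and holonomic functions all satisfy the finiteness hypothesis. Applying the corollary on the nonzero levels shows that a first integral of these kinds on $T\times\mathfrak a$ is locally a function of $H$.

### 3.3. Dense solutions

Call $P\in K$ *nonresonant* if $\langle m,wP\rangle\ne0$ for all $w\in W$ and all nonzero $m\in\Lambda$. For the lattice of a Cartan matrix, $W$ preserves $\Lambda$. The condition then says that the numbers $\langle m,P\rangle$, for $m$ in a basis of $\Lambda$, are linearly independent over $\mathbb Q$.

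**Proposition 3.5.** *Let $P\in K$ be nonresonant. Suppose that, along some sequence of times, a solution in $X_E$ satisfies $p\to P$ and $x^\alpha\to0$ for every root $\alpha$. Then this solution is dense.*

*Proof.* Its Zariski closure $Z\subset X$ is irreducible and invariant, contains $P$, and is not contained in the boundary. Let $R$ be the completed local ring of $X$ at $P$, and let $I\subset R$ be the ideal of $Z$.

On the jets at $P$, the eigenvalues of $v$ are the numbers $\langle m,P\rangle$ with $m\in C\cap\Lambda$. They are distinct for distinct $m$. So $R$ is the product of the corresponding generalized eigenspaces $R_m$. Every $v$-stable ideal is the product of its intersections with them.

Restriction identifies $R_0$ with the completed local ring of $K$. The ideal $(x^m)$ is stable, so the component $\tilde x^m$ of $x^m$ in $R_m$ is $x^m$ times a unit. These components generate $R$ topologically as an $R_0$-module, and therefore $R_m=\tilde x^mR_0$. As $x^m$ is not a zero divisor modulo $I$, the ideal $I$ is generated by $I\cap R_0$.

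On the germ of $\Gamma_\alpha(P)$ at $P$, the generalized kernel of $v$ consists of the constants. Hence every element of $I\cap R_0$ vanishes on this curve, and $r_\alpha P\in Z$. The point $r_\alpha P$ is again nonresonant, so $Z$ contains $WP$. By Lemma 2.2, $Z$ contains $K$. Thus $I\cap R_0=0$, and $I=0$. ∎

### 3.4. Examples

**Cartan matrices of indefinite type.** Here $\langle\alpha_i,\alpha_i\rangle>0$, and $\langle\alpha_i,\alpha_j\rangle\le0$ for $i\ne j$. By [Ka, Theorem 4.3], there is a positive combination $u$ of the simple roots with $\langle u,\alpha_i\rangle<0$ for all $i$. So the cone $C$ is strictly convex.

No $\alpha_i$ is a nonnegative combination of the others, as one sees by pairing with $\alpha_i$. So each simple root spans its own extremal ray.

The diagram is connected, so $W$ acts irreducibly on $\mathfrak a$. If $W$ were finite, its invariant real form, unique up to a scalar, would be definite. But $\langle u,u\rangle<0<\langle\alpha_i,\alpha_i\rangle$. Hence $H$ has infinite Weyl group, for any nonzero coupling constants.

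**The diatomic chain.** Consider at least four particles with alternating positive masses $m\ne M$ and potential $\sum e^{q_i-q_{i+1}}$. After removal of the centre of mass, the exponents form a basis of $\Lambda$ with connected diagram. Let $\pi-\vartheta_1$ and $\pi-\vartheta_2$ be the angles between the first and second roots and between the second and third. Then
$$\{2\cos\vartheta_1,\,2\cos\vartheta_2\}=\Big\{\frac{2m}{m+M},\,\frac{2M}{m+M}\Big\}.$$

If $W$ were finite, these two numbers would be algebraic integers with all conjugates in $[-2,2]$. Their sum is $2$, so all conjugates of $2\cos\vartheta_1-1$ would lie in $[-1,1]$. This algebraic integer has absolute value less than $1$, so its norm would vanish. That would give $m=M$. Hence $W$ is infinite.

**Bianchi VIII and IX.** Let $a_i=e^{\beta_i}$ be the scale factors and $n_i=\pm1$ the structure constants. Include a massless scalar field and finitely many non-tilted perfect fluids, with constant rational ratios $w_k<1$ of pressure to density. The value $w_k=-1$ gives a cosmological constant.

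In the time $d\tau=dt/(a_1a_2a_3)$, the Einstein equations are the Hamiltonian system with energy
$$-4\sum_{i<j}\beta_i'\beta_j'+\sum_i a_i^4-2\sum_{i<j}n_in_j\,a_i^2a_j^2+\sum_k\mu_k(a_1a_2a_3)^{1-w_k}=E .$$
Here the $\mu_k$ are constants, and $-E$ is a positive multiple of the squared momentum of the scalar field. So $E\ne0$ when this field is not constant.

The roots are the exponents of the three terms $a_i^4$. Their Gram matrix is proportional to the matrix with $2$ on the diagonal and $-2$ elsewhere, which is a Cartan matrix of indefinite type. So the system has infinite Weyl group for all values of the $\mu_k$.

## Appendix A. Cartan's classification; proof of Theorem 1.3

We use the following theorem of Cartan [Ca], proved in full in [KN].

*An irreducible complex Lie algebra $\mathfrak l\subset\mathfrak{gl}_d$ with nonzero first prolongation either contains the scalars, or is $\mathfrak{sl}_d$ or $\mathfrak{sp}_d$.*

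Let $\mathfrak l\subset\mathfrak{sp}_d$ be the algebra of linear parts of $\mathfrak g_0$. For $j\ge1$, let $\operatorname{gr}_j\mathfrak g$ be the space of leading terms of degree $j+1$ of elements of $\mathfrak g$. We regard it as a subspace of the space $\operatorname{Sym}^{j+2}$ of Hamiltonians of degree $j+2$.

Suppose that $\mathfrak g_0$ fixes a subspace of $T_0\mathbb C^d$, or fixes the Christoffel symbols of a connection at the origin. Push this object forward by $a(z,\cdot)$. The result is preserved by the flow, and its components in the coordinates $u$ lie in $\mathcal P$.

For $\theta\in\mathfrak g_0$, the derivation $\delta_\theta$ acts on the jets of $a(z,\cdot)$ as the infinitesimal reparametrization $\theta$. It therefore kills these components. By Lemma 1.2, they are algebraic over $F$.

For a subspace, this gives the first conclusion of the theorem. For a connection, the invariance equation is affine in the Christoffel symbols, so the mean of the conjugates is a rational invariant connection.

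We may therefore assume that $\mathfrak l$ is irreducible. Being traceless, it is semisimple.

If $\operatorname{gr}_1\mathfrak g=0$, transitivity gives $\operatorname{gr}_j\mathfrak g=0$ for all $j\ge1$. Then $\mathfrak g_0\cong\mathfrak l$ is semisimple. By Whitehead's lemma, it has a fixed point in the affine space of Christoffel symbols at the origin. This gives an invariant connection.

If $\operatorname{gr}_1\mathfrak g\ne0$, Cartan's theorem gives $\mathfrak l=\mathfrak{sp}_d$. Each $\operatorname{Sym}^j$ is an irreducible $\mathfrak l$-module, and $\{\operatorname{Sym}^3,\operatorname{Sym}^j\}\ne0$ for $j\geq1$. By induction, $\operatorname{gr}_j\mathfrak g=\operatorname{Sym}^{j+2}$ for all $j\geq 1$. As $\mathfrak g$ is closed and transitive, $\mathfrak g=\mathfrak{ham}$. ∎

## Appendix B. Proof of Lemma 2.2

For Coxeter groups, this is a theorem of Benoist and de la Harpe [BH]. We give a direct argument, valid for any complex form.

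Identify $\mathfrak{so}(\mathfrak a)$ with $\bigwedge^2\mathfrak a$ by $(a\wedge b)(z)=\langle a,z\rangle b-\langle b,z\rangle a$. Let $\mathfrak h$ be the Lie algebra of the Zariski closure of $W$. It is nonzero because $W$ is infinite. For $\omega\in\mathfrak h$ and a root $\alpha$,
$$\alpha\wedge\omega(\alpha)=\tfrac12\langle\alpha,\alpha\rangle\,(\omega-r_\alpha\omega)\in\mathfrak h .$$

Suppose that $\alpha\wedge u\in\mathfrak h$ with $u\perp\alpha$. Apply this operation first with a root $\beta$, then with $\alpha$. The result is
$$\langle\alpha,\beta\rangle^2\,\alpha\wedge u+\langle u,\beta\rangle\langle\alpha,\alpha\rangle\,\alpha\wedge\beta .$$
Hence
$$\alpha\wedge u\in\mathfrak h,\quad u\perp\alpha,\quad\langle u,\beta\rangle\ne0\quad\Longrightarrow\quad\alpha\wedge\beta\in\mathfrak h. \tag{4}$$

The roots span $\mathfrak a$. So we can choose $\omega\in\mathfrak h$ and roots $\alpha,\beta$ such that $u=\omega(\alpha)$ satisfies $\langle u,\beta\rangle\ne0$. By (4), there is a subspace $L$ of dimension at least two, spanned by roots, with $\bigwedge^2L\subset\mathfrak h$. Take $L$ maximal with these properties, and suppose that $L\neq\mathfrak a$.

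We claim that there are roots $\alpha\in L$ and $\beta\notin L$ such that $\beta$ is not orthogonal to $L\cap\alpha^\perp$. Suppose not, and consider the hyperplanes $L\cap\alpha^\perp$ of $L$, for the roots $\alpha\in L$.

- If they span $L$, every root outside $L$ is orthogonal to $L$. This contradicts condition 3 of the definition.
- Otherwise they all coincide. Their common value is then a nonzero subspace orthogonal to every root, which contradicts nondegeneracy.

For such $\alpha$ and $\beta$, (4) gives $\alpha\wedge(L+\mathbb C\beta)\subset\mathfrak h$. For $u,u'\perp\alpha$, we have $[\alpha\wedge u,\alpha\wedge u']=\langle\alpha,\alpha\rangle\,u\wedge u'$. Hence $\bigwedge^2(L+\mathbb C\beta)\subset\mathfrak h$, contrary to the maximality of $L$.

So $\mathfrak h=\mathfrak{so}(\mathfrak a)$. Since $W$ contains a reflection, its closure is $O(\mathfrak a)$. ∎
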